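# EXACT DECAY ESTIMATES FOR 1-D PARABOLIC PDES WITH BOUNDARY DISTURBANCES

Claude

*Autonomous unpublished manuscript*

**Abstract**

This work determines the smallest possible gain function in fading memory decay estimates for 1-D linear parabolic PDEs driven simultaneously by two boundary disturbances and a distributed disturbance. The result holds in the $L^2$ norm, in the $H^1$ energy norm and in all intermediate norms, for bounded measurable coefficients and disturbances. In these norms the worst boundary disturbances are constant, up to the fading memory weight; this can fail in stronger norms. The proof rests on a sharp inequality: the total variation in time of a positive self-adjoint semigroup has no more energy than the initial state. We also characterize input-to-state stability in $H^1$, show that it never holds in $H^2$, and compute exact stability margins for PDEs with nonlocal terms.

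## 1. Introduction

A decay estimate for a Partial Differential Equation (PDE) with disturbances bounds the state by a decaying term, due to the initial condition, plus a gain function of the size of the disturbances. This is the Input-to-State Stability (ISS) property of Sontag [22]. The value of the gain matters in small-gain analysis, because any excess in it reduces the stability margin and the decay rate that can be certified.

For 1-D parabolic PDEs with boundary disturbances, ISS estimates were obtained by Karafyllis and Krstic in [10,11]. In [12] (see also [13]) they proved a fading memory estimate in the $L^2$ norm, for piecewise smooth disturbances and under a summability assumption on the eigenfunctions. They also derived $H^1$ estimates for two special configurations, and left open both necessary conditions for ISS in $H^1$ and estimates in $H^2$.

Much is now known about the existence of ISS estimates. Admissibility theory and analytic semigroups give finite gains for measurable disturbances [1,8,9,19,21]. Fading memory estimates for Riesz-spectral systems appear in [15], Lyapunov methods are developed in [2,24], and gains are estimated by numerical approximation in [7]. Less is known about best constants. The $L^2$ gain of a single boundary disturbance without fading memory is sharp in [10,11]. For positive systems, comparison arguments show that constant inputs are the worst ones in norms that respect the pointwise order [5,17,20].

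The $H^1$ norm does not respect the pointwise order, since a small function can have a large derivative. An estimate made mode by mode does not help either when both boundaries are disturbed, because the two boundary coefficients of an eigenfunction may have opposite signs. To our knowledge, the optimal gain with respect to all disturbances has not been determined before. The present paper provides:

- the smallest gain function, jointly in the three disturbances, in every norm from $L^2$ to the $H^1$ energy norm (Theorem 2.3), with examples showing that the formula does not extend beyond this range (Proposition 2.6);
- necessary and sufficient conditions for ISS in $H^1$, and a negative answer for $H^2$ (Theorem 2.7);
- the best constant in the estimate of [12] for the spatial derivative under Dirichlet Boundary Conditions (BCs) (Theorem 2.8).

The main tool is an energy inequality for the total variation of a semigroup (Theorem 2.9). Its closest relatives are the results of Carneiro and Svaiter [6] and of Bortz, Egert and Saari [4], who showed that the heat maximal function does not increase the energy. We combine it with weighted Cauchy–Schwarz bounds of the kind used for ellipsoidal approximations of reachable sets [14].

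Section 2 states the results and Section 3 applies them to PDEs with nonlocal terms. All proofs are in Section 4, and Section 5 lists what remains open.

**Notation.**

* $\mathbb R_+=[0,+\infty)$. We write $u[t]$ for the profile $u(t,\cdot)$, and a prime for the derivative in $x$.
* $L^2_r(0,1)$ is the real Hilbert space with inner product $\langle v,w\rangle=\int_0^1 rvw\,dx$ and norm $\|\cdot\|_r$. The subscript is dropped when $r\equiv1$.
* For $d\in L^\infty_{loc}(\mathbb R_+)$ we set $|d|_{\sigma,t}=\operatorname{ess\,sup}_{0<s<t}|d(s)|e^{-\sigma(t-s)}$. For $f\in L^\infty_{loc}(\mathbb R_+;L^2_r(0,1))$, $|f|_{\sigma,t}$ is defined likewise with $\|f[s]\|_r$ in place of $|d(s)|$.

## 2. Main Results

Let $p,q,r\in L^\infty(0,1)$, with $p$ and $r$ bounded below by a positive constant. For $v\in\mathcal D:=\{v\in H^1(0,1):pv'\in H^1(0,1)\}$ put

$$\mathcal Lv=\frac{-(pv')'+qv}{r},\qquad \partial_\nu v(0)=-(pv')(0),\qquad \partial_\nu v(1)=(pv')(1).\tag{2.1}$$

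Each end $i\in\{0,1\}$ is of one of two types, where $k_i\in\mathbb R$:

$$\begin{aligned}&\text{Dirichlet end:}&&T_iv=v(i),&&B_iv=-\partial_\nu v(i);\\&\text{Robin end:}&&T_iv=\partial_\nu v(i)+k_iv(i),&&B_iv=v(i).\end{aligned}\tag{2.2}$$

Every BC considered in [12] takes one of these forms after multiplication by a nonzero constant. The Sturm–Liouville (SL) operator $A$ is the restriction of $\mathcal L$ to $D(A)=\{v\in\mathcal D:T_0v=T_1v=0\}$. It is the self-adjoint operator in $L^2_r(0,1)$ associated with the energy

$$E(v)=\int_0^1\big(p(v')^2+qv^2\big)dx+\sum_{i\text{ Robin}}k_iv(i)^2,\qquad v\in V:=\{v\in H^1(0,1):v=0\text{ at Dirichlet ends}\}.\tag{2.3}$$

We use the following standard facts. The eigenvalues satisfy $\lambda_1<\lambda_2<\dots\to+\infty$, the eigenfunctions $\phi_n$ form an orthonormal basis, and $\phi_1>0$ on $(0,1)$ [23]. Since $|v|\in V$ and $E(|v|)=E(v)$ for $v\in V$, the semigroup $e^{-tA}$ preserves nonnegativity (the first Beurling–Deny criterion [18, Chapter 2]). We write $\hat v_n=\langle v,\phi_n\rangle$, and $\Phi$ for the set of finite linear combinations of eigenfunctions.

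The system under study is

$$\frac{\partial u}{\partial t}+\mathcal Lu=f,\qquad T_0u[t]=d_0(t),\qquad T_1u[t]=d_1(t),\qquad u[0]=u_0,\tag{2.4}$$

with $d_0,d_1\in L^\infty_{loc}(\mathbb R_+)$ and $f\in L^\infty_{loc}(\mathbb R_+;L^2_r(0,1))$. Integration by parts gives

$$\langle\mathcal Lv,\varphi\rangle=\langle v,A\varphi\rangle-(T_0v)(B_0\varphi)-(T_1v)(B_1\varphi),\qquad v\in\mathcal D,\ \varphi\in D(A).\tag{2.5}$$

Hence piecewise classical solutions, such as those of [12], are solutions in the following sense.

**Definition 2.1:** *A solution of (2.4) is a mapping $u\in C^0(\mathbb R_+;L^2_r(0,1))$ with $u[0]=u_0$ whose coefficients $\hat u_n(t)$ are locally absolutely continuous and satisfy, for almost every $t$,*

$$\frac{d\hat u_n}{dt}+\lambda_n\hat u_n=d_0B_0\phi_n+d_1B_1\phi_n+\hat f_n.\tag{2.6}$$

There is exactly one solution for each $u_0\in L^2_r(0,1)$ (Lemma 4.1). For $\sigma<\lambda_1$, let $w_{i,\sigma}\in\mathcal D$ be the solution of the boundary value problem

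$$\mathcal Lw=\sigma w,\qquad T_iw=1,\qquad T_{1-i}w=0.\tag{2.7}$$

It exists and is unique because $\sigma$ is not an eigenvalue.

**Definition 2.2:** *Let $\lambda_1>0$. For $\theta\ge0$ put $\|v\|_{(\theta)}=\big(\sum_n\lambda_n^\theta\hat v_n^2\big)^{1/2}$, and let $X_\theta$ be the space on which this is finite. For $\theta\in[0,1]$, $\sigma\in[0,\lambda_1)$ and $D_0,D_1,F\ge0$, put*

$$W=D_0w_{0,\sigma}+D_1w_{1,\sigma},\tag{2.8}$$

$$\Gamma_{\theta,\sigma}(D_0,D_1,F)=\sup_{g\in\Phi,\ \|g\|_r\le1}\left\{\langle W,A^{\theta/2}g\rangle+F\int_0^\infty e^{\sigma s}\|e^{-sA}g\|_{(\theta)}\,ds\right\}\in[0,+\infty].\tag{2.9}$$

Thus $\|\cdot\|_{(0)}=\|\cdot\|_r$, while $X_1=V$ and $\|\cdot\|_{(1)}=E^{1/2}$ is equivalent to the $H^1$ norm. The spaces in between are fractional Sobolev spaces. The function $w_{i,\sigma}$ belongs to $X_\theta$ for all $\theta\in[0,1]$ if $i$ is a Robin end, and exactly for $\theta<1/2$ if $i$ is a Dirichlet end [16, Chapter 1, §11].

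Our main result identifies $\Gamma_{\theta,\sigma}$ as the optimal gain function.

**Theorem 2.3:** *Let $\lambda_1>0$, $\theta\in[0,1]$, $\sigma\in[0,\lambda_1)$ and $D_0,D_1,F\ge0$.*

*(a) If $u_0\in X_\theta$, $t>0$ and*

$$|d_0|_{\sigma,t}\le D_0,\qquad|d_1|_{\sigma,t}\le D_1,\qquad|f|_{\sigma,t}\le F,\tag{2.10}$$

*then the solution of (2.4) satisfies*

$$\|u[t]\|_{(\theta)}\le e^{-\lambda_1t}\|u_0\|_{(\theta)}+\Gamma_{\theta,\sigma}(D_0,D_1,F).\tag{2.11}$$

*(b) No value of the gain function can be lowered: $\Gamma_{\theta,\sigma}(D_0,D_1,F)$ is the supremum of $\|u[t]\|_{(\theta)}$ over all $t>0$ and all solutions with $u_0=0$ that satisfy (2.10). The supremum is already approached with $d_i(s)=D_ie^{\sigma(t-s)}$ and $f$ of class $C^\infty$ in time.*

*(c) With $c=\lambda_1^{\theta/2}/(\lambda_1-\sigma)$,*

$$\max\big(\|W\|_{(\theta)},\,cF\big)\le\Gamma_{\theta,\sigma}(D_0,D_1,F)\le\|W\|_{(\theta)}+cF.\tag{2.12}$$

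*The right inequality is strict when $F>0$ and $0<\|W\|_{(\theta)}<+\infty$.*

**Remark 2.4:** (i) By (2.12), an additive estimate with gains $\gamma_0,\gamma_1,\gamma_2$ for $d_0,d_1,f$ holds if and only if $\gamma_i\ge\|w_{i,\sigma}\|_{(\theta)}$ for $i=0,1$ and $\gamma_2\ge c$. The initial condition term is attained by $u_0=\phi_1$.

(ii) For $\theta=0,1$ the boundary gain $\|W\|_{(\theta)}$ is found by solving (2.7), without eigenfunctions. In particular, if $D_i=0$ at every Dirichlet end, then integration by parts gives

$$\|W\|_{(1)}^2=D_0W(0)+D_1W(1)+\sigma\|W\|_r^2.\tag{2.13}$$

In general, the substitution $\hat g_n=\pm\sqrt{\mu_n}$, with the sign of $\hat W_n$, turns (2.9) into the maximization of a concave function of a probability vector $\mu$.

(iii) Theorem 2.4 of [12] concerns $\theta=0$ and has the gain function

$$\frac{\lambda_1}{\lambda_1-\sigma}\big(\|w_{0,0}\|_rD_0+\|w_{1,0}\|_rD_1\big)+\frac{F}{\lambda_1-\sigma}.$$

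This is strictly larger than $\Gamma_{0,\sigma}$ whenever at least two of $D_0,D_1,F$ are positive, and also whenever $\sigma>0$ and $D_0+D_1>0$. The series for $\|w_{i,\sigma}\|_r$ does occur as an intermediate bound in the proof in [12].

(iv) The main content of (a) is that, for $\theta>0$ as well, nothing is gained by letting the boundary disturbances oscillate, even when they cooperate with $f$.

For $\theta=0$, the comparison principle and duality also give the exact worst case at each finite time, including the initial condition.

**Proposition 2.5:** *Let $\lambda_1>0$, $\sigma\in[0,\lambda_1)$, $t>0$ and $R\ge0$. The supremum of $\|u[t]\|_r$ under (2.10) and $\|u_0\|_r\le R$ equals*

$$\sup_{\|g\|_r\le1}\left\{R\|e^{-tA}g\|_r+\big\langle(I-e^{-t(A-\sigma)})W,g\big\rangle+F\int_0^te^{\sigma s}\|e^{-sA}g\|_r\,ds\right\}.\tag{2.14}$$

The next result shows that Theorem 2.3 cannot be extended to $\theta>1$, and that the energy norm cannot be replaced by $\|u'\|$.

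**Proposition 2.6:** *Let $p=r\equiv1$, $\sigma=0$, $u_0=0$ and $f=0$.*

*(a) Let $q\equiv1$ and let both ends be Robin ends with $k_0=k_1=0$. For every $\theta\in(1,3/2)$ there are $D_0,D_1,t>0$ and disturbances with $|d_i|\le D_i$ such that $\|u[t]\|_{(\theta)}>\|W\|_{(\theta)}$.*

*(b) Let $q\equiv0$, let $0$ be a Dirichlet end, and let $1$ be a Robin end with $k_1$ sufficiently large. For $d_0\equiv0$ and $d_1\equiv1$ we have $\|u'[1]\|>\|w_{1,0}'\|$.*

We now turn to the two questions left open in [12]. Declare some of $d_0,d_1,f$ active and set the others to zero. We call (2.4) *ISS in $H^1$* if there are $M,\delta>0$ such that, for all $u_0\in V$, all active disturbances and all $t>0$,

$$\|u[t]\|_{H^1}\le Me^{-\delta t}\|u_0\|_{H^1}+M\big(|d_0|_{0,t}+|d_1|_{0,t}+|f|_{0,t}\big).$$

**Theorem 2.7:** *(a) System (2.4) is ISS in $H^1$ if and only if $\lambda_1>0$ and no active boundary disturbance acts at a Dirichlet end.*

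*(b) Let $p\in C^1([0,1])$, $\lambda_1>0$ and $u_0=0$, and let any one of $d_0,d_1,f$ be active. Then $\|u[1]\|_{H^2}$ is unbounded over the disturbances that are $C^\infty$ in time, vanish near $t=0$ and have size at most $1$. Hence no ISS estimate holds in $H^2$.*

Theorem 2.9 of [12] treats one Dirichlet end and one Robin end, with constant $p$, $r\equiv1$ and $q\in C^2$. It assumes stability of a second SL operator, and its estimate involves $f'$ and $f(t,0)$. Part (a) shows that none of this is needed. For the disturbance $f$, part (b) is an instance of the classical failure of maximal regularity in the sup norm, which goes back to Baillon [3].

For two Dirichlet ends and constant coefficients, the best constant can be found for $\|u'\|$ itself. Put $\xi_n=n^2\pi^2$. For $-\pi^2<\kappa\le\pi^2$ define $\Lambda(\kappa)=\pi/(\pi^2+\kappa)$. For $\xi_N\le\kappa\le\xi_{N+1}$, $N\ge1$, define

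$$\Lambda(\kappa)=\max_{0\le\alpha\le1}\int_0^\infty e^{-\kappa s}\sqrt{\alpha\,\xi_Ne^{-2\xi_Ns}+(1-\alpha)\,\xi_{N+1}e^{-2\xi_{N+1}s}}\;ds.\tag{2.15}$$

**Theorem 2.8 (Dirichlet BCs, distributed disturbance):** *Let $r\equiv1$, let $p$ and $q>-p\pi^2$ be constants, and let both ends be Dirichlet ends with $d_0=d_1=0$. For all $u_0\in V$, $\sigma\in[0,p\pi^2+q)$ and $t>0$,*

$$\|u'[t]\|\le e^{-(p\pi^2+q)t}\|u_0'\|+\frac1p\,\Lambda\Big(\frac{q-\sigma}{p}\Big)|f|_{\sigma,t},\tag{2.16}$$

*and the coefficient of $|f|_{\sigma,t}$ is the best possible. For $\kappa>0$ we have $\Lambda(\kappa)\le1/(2\sqrt\kappa)$, with equality when $\kappa$ is one of the $\xi_n$.*

Thus the worst disturbance involves at most two adjacent modes. For $p=1$ and $\sigma=0$, Theorem 2.7 of [12] has the constant $1/\sqrt6$ at $q=0$, and a constant of order $q^{-1/4}$ for large $q$. The true values are $1/\pi$ and at most $\frac12q^{-1/2}$.

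Theorem 2.3 rests on the following inequality, which holds in any space dimension.

**Theorem 2.9:** *Let $L$ be a self-adjoint operator on a real $L^2$ space over a $\sigma$-finite measure, with $L\ge\delta I$ for some $\delta>0$. Suppose that $e^{-sL}$ preserves nonnegativity for all $s>0$.*

*(a) For $g\in D(L)$, the function $\operatorname{Var}g=\int_0^\infty\big|\frac{d}{ds}e^{-sL}g\big|\,ds$ belongs to $D(L^{1/2})$, and*

$$\|L^{1/2}\operatorname{Var}g\|\le\|L^{1/2}g\|.\tag{2.17}$$

*(b) Let $G\in L^2$, and let $z:(0,\infty)\to L^2$ be measurable with $|z(s)|\le G$ for almost every $s$. Then*

$$\Big\|L^{1/2}\int_0^\infty e^{-sL}z(s)\,ds\Big\|\le\|L^{-1/2}G\|,\tag{2.18}$$

*with equality for $z\equiv G$.*

**Example 2.10:** The heated bar of [12, Example 2.13] is described by $u_t=pu_{xx}$, $u(t,0)=0$ and $u_x(t,1)+au(t,1)=d(t)$, with $p,a>0$. Here $k_1=pa$, $d_1=pd$ and $w_{1,0}(x)=x/(p(1+a))$. Theorem 2.3 and (2.13) give

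$$\sqrt{\|u'[t]\|^2+au(t,1)^2}\le e^{-\lambda_1t}\sqrt{\|u_0'\|^2+au_0(1)^2}+\frac{|d|_{0,t}}{\sqrt{1+a}},$$

with the best possible constant. This gain tends to $0$ as $a\to\infty$. The gain obtained in [12] for the smaller quantity $\|u'[t]\|$ tends to $2/\sqrt3$. ◁

## 3. Applications to 1-D Nonlocal Parabolic PDEs

Optimal gains turn small-gain conditions into necessary and sufficient ones. The examples below concern all solutions in the sense of Definition 2.1 whose disturbances obey a given bound in terms of the state. Existence for a particular nonlocal problem is not discussed.

**Example 3.1:** Let $\lambda_1>0$, $\theta\in[0,1]$ and $f=0$. Let $\beta_0,\beta_1\ge0$ be not both zero, with $w_{i,0}\in X_\theta$ whenever $\beta_i>0$. Consider the solutions with $u_0\in X_\theta$ and

$$|d_i(t)|\le\beta_i\|u[t]\|_{(\theta)}\quad\text{for almost every }t,\quad i=0,1.\tag{3.1}$$

This covers linear, nonlinear and time-varying nonlocal BCs. Put $W_\sigma=\beta_0w_{0,\sigma}+\beta_1w_{1,\sigma}$ and $\gamma(\sigma)=\|W_\sigma\|_{(\theta)}$. By (4.1) below, $\gamma$ is continuous and strictly increasing on $[0,\lambda_1)$, and tends to $+\infty$ at $\lambda_1$.

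The quantity $S(t)=\sup_{s\le t}e^{\sigma s}\|u[s]\|_{(\theta)}$ is finite by Theorem 2.3, and $|d_i|_{\sigma,t}\le\beta_ie^{-\sigma t}S(t)$. Hence (2.11) gives $S(t)\le\|u_0\|_{(\theta)}+\gamma(\sigma)S(t)$. If $\gamma(\sigma)<1$, it follows that

$$\|u[t]\|_{(\theta)}\le\frac{e^{-\sigma t}}{1-\gamma(\sigma)}\|u_0\|_{(\theta)}.\tag{3.2}$$

If $\gamma(\sigma)\ge1$, then $u[t]=e^{-\sigma t}W_\sigma$ is a solution with $d_i(t)=\beta_ie^{-\sigma t}$, and it satisfies (3.1).

Consequently, all solutions decay exponentially if and only if $\gamma(0)<1$. In that case the supremum of the common decay rates is the root of $\gamma(\sigma)=1$.

For instance, take $u_t=u_{xx}-u$ with two Neumann ends and $\theta=1$, so that $\|\cdot\|_{(1)}$ is the usual $H^1$ norm. Then $w_{1,0}(x)=w_{0,0}(1-x)=\cosh x/\sinh1$, and by (2.13) the necessary and sufficient condition is

$$(\beta_0^2+\beta_1^2)\cosh1+2\beta_0\beta_1<\sinh1.\qquad◁$$

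**Example 3.2:** In the setting of Theorem 2.8, suppose that $\|f[t]\|\le\beta\|u'[t]\|$. This includes the nonlocal term $\int_0^1b(x)u'(t,x)dx$ of [12, Example 3.2], with $\beta=\|b\|$.

The proof of Theorem 2.8 exhibits $\Lambda$ as a supremum of convex functions, so $\Lambda$ is continuous. The argument leading to (3.2) therefore gives exponential decay in $H^1$ whenever $\beta\Lambda(q/p)<p$.

For $q\le p\pi^2$ this condition reads $\beta<\lambda_1/\pi$. It is then necessary for the whole class of perturbations, because $u=\sin(\pi x)$ is stationary for $f=\lambda_1u$, and $\|f\|=(\lambda_1/\pi)\|u'\|$. At $q=0$, the condition $\beta<\sqrt6\,p$ of [12] is replaced by $\beta<\pi p$. ◁

## 4. Proofs of Main Results

We begin with the basic properties of (2.4).

**Lemma 4.1:** *(i) For $\sigma<\lambda_1$ and $\varphi\in D(A)$,*

$$\langle w_{i,\sigma},(A-\sigma)\varphi\rangle=B_i\varphi,\qquad\text{and in particular}\qquad\langle w_{i,\sigma},\phi_n\rangle=\frac{B_i\phi_n}{\lambda_n-\sigma}.\tag{4.1}$$

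*(ii) $B_i\varphi\ge0$ for every nonnegative $\varphi\in D(A)$, and $B_i\phi_1>0$.*

*(iii) For every $u_0\in L^2_r(0,1)$, system (2.4) has a unique solution. It is $u[t]=e^{-tA}u_0+y+\zeta$, where*

$$\hat y_n=\sum_{i=0}^1B_i\phi_n\int_0^te^{-\lambda_ns}d_i(t-s)\,ds,\qquad\zeta=\int_0^te^{-sA}f[t-s]\,ds.\tag{4.2}$$

**Proof:** Part (i) is (2.5) with $v=w_{i,\sigma}$.

The first claim of (ii) is clear at a Robin end. At a Dirichlet end, $p\varphi'$ is continuous and $\varphi(i)=0$, so $B_i\varphi<0$ would make $\varphi$ negative near $i$. If $B_i\phi_1=0$, then $\phi_1$ has zero Cauchy data at $i$, which is impossible.

For (iii), equation (2.6) forces (4.2). Fix $\sigma<\lambda_1$. On a bounded time interval, (4.1) gives $|\hat y_n|\le C\sum_i|\langle w_{i,\sigma},\phi_n\rangle|$, with $C$ independent of $n$ and $t$. Hence $\sum_n\hat y_n\phi_n$ converges in $L^2_r(0,1)$ locally uniformly in $t$, and its sum is continuous in $t$. Continuity of the other two terms is standard. ◁

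**Proof of Theorem 2.9:** (a) Put $v(s)=Le^{-sL}g$ and $h(s)=\int_s^\infty|v(\tau)|\,d\tau$. The mapping $v$ is continuous on $\mathbb R_+$, and $\|v(s)\|$ is nonincreasing and decays exponentially. Hence $h\in C^1(\mathbb R_+;L^2)$, $\dot h=-|v|$, $h(s)\to0$ as $s\to\infty$, and $h(0)=\operatorname{Var}g$.

Let $\varepsilon>0$. Positivity gives $e^{-\varepsilon L}|v(\tau)|\ge|v(\tau+\varepsilon)|$. Integrating over $\tau>s$, we get $e^{-\varepsilon L}h(s)\ge h(s+\varepsilon)$, that is,

$$(I-e^{-\varepsilon L})h(s)\le\int_s^{s+\varepsilon}|v(\tau)|\,d\tau.$$

Pairing with $|v(s)|\ge0$ yields $\langle(I-e^{-\varepsilon L})h(s),|v(s)|\rangle\le\varepsilon\|v(s)\|^2$. Since $I-e^{-\varepsilon L}$ is bounded and symmetric,

$$\frac1\varepsilon\big\langle(I-e^{-\varepsilon L})h(0),h(0)\big\rangle=\frac2\varepsilon\int_0^\infty\big\langle(I-e^{-\varepsilon L})h(s),|v(s)|\big\rangle\,ds\le2\int_0^\infty\|v(s)\|^2ds=\|L^{1/2}g\|^2.$$

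The last equality follows from the spectral theorem. As $\varepsilon\downarrow0$, the function $(1-e^{-\varepsilon\lambda})/\varepsilon$ increases to $\lambda$. Monotone convergence gives $h(0)\in D(L^{1/2})$ and (2.17).

(b) Let $Y=\int_0^\infty e^{-sL}z(s)ds$. For $g\in D(L)$, part (a) gives

$$\langle Y,Lg\rangle=\int_0^\infty\langle z(s),Le^{-sL}g\rangle\,ds\le\langle G,\operatorname{Var}g\rangle\le\|L^{-1/2}G\|\,\|L^{1/2}g\|.$$

As $g$ ranges over $D(L)$, $L^{1/2}g$ ranges over $D(L^{1/2})$. Since $L^{1/2}$ is self-adjoint, $Y\in D(L^{1/2})$ and (2.18) holds. For $z\equiv G$ we have $Y=L^{-1}G$, which gives equality. ◁

We next transfer Theorem 2.9 to boundary disturbances and to a whole family of norms. Let $\mathcal M$ be the set of sequences of the form

$$m_n=\int_{[0,\infty)}e^{-\lambda_n\rho}\,d\mu(\rho),$$

where $\mu$ is a nonnegative Borel measure for which these integrals are finite. Every such sequence is nonincreasing. The set $\mathcal M$ is closed under multiplication by nonnegative constants, under products (convolve the measures), and under convergent sums (add the measures).

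For $\lambda_1>0$ and $\sigma<\lambda_1$, it contains $1$, $(\lambda_n-\sigma)^{-1}$ and $\lambda_n^{\theta-1}$ for $0\le\theta<1$. The corresponding measures are the unit mass at $0$, $e^{\sigma\rho}d\rho$, and a multiple of $\rho^{-\theta}d\rho$.

**Lemma 4.2:** *Let $\lambda_1>0$, $\theta\in[0,1]$, $\sigma\in[0,\lambda_1)$ and $|d_i|_{\sigma,t}\le D_i$ for $i=0,1$. Then $y$ in (4.2) satisfies*

$$\sum_nm_n\lambda_n^\theta\hat y_n^2\le\sum_nm_n\lambda_n^\theta\hat W_n^2\qquad\text{for every }m\in\mathcal M.\tag{4.3}$$

*Moreover, $|y|\le(I-e^{-t(A-\sigma)})W$ almost everywhere.*

**Proof:** Put $L=A-\sigma$, fix $\rho>0$, and let $K_i=Le^{-\rho A/2}w_{i,\sigma}\in L^2_r(0,1)$. For nonnegative $\varphi\in L^2_r(0,1)$, Lemma 4.1 gives $\langle K_i,\varphi\rangle=B_i(e^{-\rho A/2}\varphi)\ge0$. Hence $K_i\ge0$. Define

$$z(s)=e^{-\sigma s}\big(d_0(t-s)K_0+d_1(t-s)K_1\big)\quad\text{for }0<s<t,$$

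and $z(s)=0$ for $s\ge t$. Then $|z(s)|\le G:=D_0K_0+D_1K_1=Le^{-\rho A/2}W$ for almost every $s$. Comparing coefficients by means of (4.1) and (4.2), we find

$$e^{-\rho A/2}y=\int_0^te^{-sL}z(s)\,ds.\tag{4.4}$$

Theorem 2.9(b) now gives

$$\sum_n(\lambda_n-\sigma)e^{-\lambda_n\rho}\hat y_n^2\le\sum_n(\lambda_n-\sigma)e^{-\lambda_n\rho}\hat W_n^2.\tag{4.5}$$

By monotone convergence, (4.5) also holds for $\rho=0$, with the value $+\infty$ allowed. Since $\sigma\ge0$, the sequence

$$\frac{m_n\lambda_n^\theta}{\lambda_n-\sigma}=m_n\,\lambda_n^{\theta-1}\Big(1+\frac{\sigma}{\lambda_n-\sigma}\Big)$$

belongs to $\mathcal M$. Integrating (4.5) against its measure gives (4.3).

Finally, (4.4) and positivity give $|e^{-\rho A/2}y|\le\int_0^te^{-sL}G\,ds=e^{-\rho A/2}(I-e^{-tL})W$. Letting $\rho\to0$ proves the last claim. ◁

**Proof of Theorem 2.3:** Write $\Gamma=\Gamma_{\theta,\sigma}(D_0,D_1,F)$ and

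$$J(g)=\int_0^\infty e^{\sigma s}\|e^{-sA}g\|_{(\theta)}\,ds,\qquad g\in L^2_r(0,1).$$

We repeatedly use the identity $\|v\|_{(\theta)}=\sup\{\langle v,A^{\theta/2}\psi\rangle:\psi\in\Phi,\ \|\psi\|_r\le1\}$. By (4.2) and (2.10),

$$\langle\zeta,A^{\theta/2}\psi\rangle\le FJ(\psi),\qquad\psi\in\Phi.\tag{4.6}$$

For any positive continuous function $h$ on $(0,\infty)$, the inequality $2a\le h+a^2/h$ gives

$$2J(\psi)\le\int_0^\infty e^{\sigma s}h(s)\,ds+\sum_nQ_n\hat\psi_n^2,\qquad Q_n:=\lambda_n^\theta\int_0^\infty e^{-2\lambda_ns}\frac{e^{\sigma s}}{h(s)}\,ds.\tag{4.7}$$

1) *The maximum of $J$.* Take $h(s)=\lambda_1^{\theta/2}e^{-\lambda_1s}$ in (4.7). The first term on the right equals $c$, and

$$Q_n=\frac{\lambda_n^\theta}{\lambda_1^{\theta/2}(2\lambda_n-\lambda_1-\sigma)}.$$

Thus $Q_1=c$. For $n\ge2$ we have $Q_n<c$, because

$$\Big(\frac{\lambda_n}{\lambda_1}\Big)^\theta\le1+\frac{\lambda_n-\lambda_1}{\lambda_1}<1+\frac{2(\lambda_n-\lambda_1)}{\lambda_1-\sigma}.$$

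Hence $J\le c$ on the unit ball of $L^2_r(0,1)$, with equality exactly at $\pm\phi_1$. Since $\hat W_1\ge0$ by Lemma 4.1, this proves (2.12).

2) *Proof of (b), assuming (a).* Let $0\ne g\in\Phi$ with $\|g\|_r\le1$, let $u_0=0$, and choose

$$d_i(t-s)=D_ie^{\sigma s},\qquad f[t-s]=Fe^{\sigma s}\frac{A^{\theta/2}e^{-sA}g}{\|e^{-sA}g\|_{(\theta)}}.\tag{4.8}$$

These disturbances are $C^\infty$ in time and satisfy (2.10). By (4.1) and (4.2),

$$\langle u[t],A^{\theta/2}g\rangle=\big\langle(I-e^{-t(A-\sigma)})W,A^{\theta/2}g\big\rangle+F\int_0^te^{\sigma s}\|e^{-sA}g\|_{(\theta)}ds.$$

Let $t\to\infty$ and take the supremum over $g$. The supremum in (b) is therefore at least $\Gamma$, and by (a) it is at most $\Gamma$.

3) *Reduction of (a).* Since $\|e^{-tA}u_0\|_{(\theta)}\le e^{-\lambda_1t}\|u_0\|_{(\theta)}$, it suffices to show that

$$\|y+\zeta\|_{(\theta)}\le\Gamma.\tag{4.9}$$

If $\|W\|_{(\theta)}=+\infty$, there is nothing to prove. If $F=0$, then (4.9) is (4.3) with $m\equiv1$. If $D_0=D_1=0$, it follows from (4.6).

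From now on let $F>0$, $D_0+D_1>0$ and $\omega:=A^{\theta/2}W\in L^2_r(0,1)$. Lemma 4.1 gives $\hat\omega_1>0$.

4) *The maximizer in (2.9).* Put $\Psi(g)=\langle\omega,g\rangle+FJ(g)$. The operators $A^{\theta/2}e^{-sA}$ are compact. Their norms are $O(s^{-\theta/2})$ as $s\to0$ and $O(e^{-\lambda_1s})$ as $s\to\infty$. By dominated convergence, $\Psi$ is weakly sequentially continuous on the unit ball. Hence its supremum there is $\Gamma>0$ and is attained at some $g$, with $\|g\|_r=1$ by homogeneity.

If $\Gamma=\|W\|_{(\theta)}+cF$, then $g=\omega/\|\omega\|_r$ and, by Step 1, $g=\pm\phi_1$. Then $W$ is a multiple of $\phi_1$, which contradicts $T_iW=D_i$. This completes the proof of (c).

The functional $J$ depends only on the numbers $|\hat g_n|$ and is nondecreasing in each of them. Since $\hat\omega_1>0$, it follows that $\hat g_1\ge0$. If $\hat g_1=0$, then for small $\varepsilon>0$

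$$\Psi(g+\varepsilon\phi_1)\ge\Gamma+\varepsilon\hat\omega_1>\Gamma\sqrt{1+\varepsilon^2}=\Gamma\|g+\varepsilon\phi_1\|_r,$$

which is impossible. So $\hat g_1>0$.

From now on take $h(s)=\|e^{-sA}g\|_{(\theta)}$ in (4.7). Since $h(s)\ge\hat g_1\lambda_1^{\theta/2}e^{-\lambda_1s}$, all $Q_n$ are finite. The function $\varepsilon\mapsto\Gamma\|g+\varepsilon\phi_n\|_r-\Psi(g+\varepsilon\phi_n)$ is nonnegative and vanishes at $0$. We may differentiate under the integral sign, because the difference quotients of the integrand are bounded by $\lambda_n^{\theta/2}e^{-(\lambda_n-\sigma)s}$. This gives

$$(\Gamma-FQ_n)\,\hat g_n=\hat\omega_n,\qquad n\ge1.\tag{4.10}$$

5) *The multipliers belong to $\mathcal M$.* The function $e^{\sigma s}/h(s)$ is positive, continuous and nondecreasing on $(0,\infty)$. It therefore equals $\mu([0,s])$ for a nonnegative measure $\mu$, and Tonelli's theorem gives

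$$Q_n=\frac12\lambda_n^{\theta-1}\int_{[0,\infty)}e^{-2\lambda_ns}\,d\mu(s).$$

Hence $Q\in\mathcal M$, and in particular $Q_n\le Q_1$. By (4.10), $\Gamma-FQ_1=\hat\omega_1/\hat g_1>0$. Consequently the sequence

$$m_n:=\frac1{\Gamma-FQ_n}=\sum_{j=0}^\infty\frac{F^jQ_n^j}{\Gamma^{j+1}}$$

is positive and belongs to $\mathcal M$, and $\hat g_n=m_n\hat\omega_n$.

6) *Conclusion.* Let $\psi\in\Phi$ with $\|\psi\|_r\le1$. By Young's inequality and Lemma 4.2,

$$\begin{aligned}2\langle y,A^{\theta/2}\psi\rangle&\le\sum_nm_n\lambda_n^\theta\hat y_n^2+\sum_n\frac{\hat\psi_n^2}{m_n}\\&\le\sum_nm_n\hat\omega_n^2+\Gamma-F\sum_nQ_n\hat\psi_n^2=\langle\omega,g\rangle+\Gamma-F\sum_nQ_n\hat\psi_n^2.\end{aligned}$$

By (4.6) and (4.7),

$$2\langle\zeta,A^{\theta/2}\psi\rangle\le FJ(g)+F\sum_nQ_n\hat\psi_n^2.$$

Adding the two bounds gives $2\langle y+\zeta,A^{\theta/2}\psi\rangle\le\Psi(g)+\Gamma=2\Gamma$. This proves (4.9), and hence (a). ◁

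**Proof of Proposition 2.5:** By the last claim of Lemma 4.2 and the inequality $|e^{-sA}g|\le e^{-sA}|g|$, the number $\langle u[t],g\rangle$ is at most the expression in braces in (2.14), evaluated at $|g|$. This gives the upper bound.

For $0\ne g\in\Phi$, take the disturbances (4.8) with $\theta=0$, and $u_0=Re^{-tA}g/\|e^{-tA}g\|_r$. Then $\langle u[t],g\rangle$ equals the expression in braces. Density of $\Phi$ gives the lower bound. ◁

**Proof of Proposition 2.6:** Write $w_i=w_{i,0}$.

(a) Here $\lambda_n=1+(n-1)^2\pi^2$ and the eigenfunctions are uniformly bounded, so $w_0,w_1\in X_\theta$ by (4.1). Poisson summation gives

$$\Theta(s):=\sum_ne^{-\lambda_ns}\phi_n(0)\phi_n(1)=\frac{e^{-s}}{\sqrt{\pi s}}\sum_{j\in\mathbb Z}e^{-(2j+1)^2/(4s)}.$$

Thus $\Theta$ is positive, bounded and Lipschitz on $(0,\infty)$, with $\Theta(0^+)=0$. Put $\alpha=\theta-1$. There is $c_\alpha>0$ with $\lambda^\alpha=c_\alpha\int_0^\infty(1-e^{-\lambda\rho})\rho^{-1-\alpha}d\rho$ for all $\lambda>0$. Hence

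$$\Theta_\alpha(s):=\sum_n\lambda_n^\alpha e^{-\lambda_ns}\phi_n(0)\phi_n(1)=c_\alpha\int_0^\infty\frac{\Theta(s)-\Theta(s+\rho)}{\rho^{1+\alpha}}\,d\rho.$$

By dominated convergence, $\Theta_\alpha$ has a negative limit as $s\to0$. Fix $\tau>0$ such that $\Theta_\alpha<0$ on $(0,\tau)$.

Take $D_0=1$, $D_1=\varepsilon$ and $d_0\equiv1$. Let $d_1=\varepsilon$ on $[0,t-\tau)$ and $d_1=0$ afterwards. As $t\to\infty$, $u[t]$ tends to $w_0+\varepsilon e^{-\tau A}w_1$ in $X_\theta$. By (4.1),

$$\|w_0+\varepsilon e^{-\tau A}w_1\|_{(\theta)}^2-\|w_0+\varepsilon w_1\|_{(\theta)}^2=-2\varepsilon\int_0^\tau\Theta_\alpha(s)\,ds+O(\varepsilon^2),$$

which is positive for small $\varepsilon>0$.

(b) Write $k=k_1\ge1$. The eigenfunctions are multiples of $\sin(\vartheta_nx)$, where $\vartheta_n\in((n-\frac12)\pi,n\pi)$ solves $\vartheta\cos\vartheta=-k\sin\vartheta$, and $\lambda_n=\vartheta_n^2$. Normalizing them gives $\phi_n(1)^2/\lambda_n=2/(\lambda_n+k^2+k)$. Put

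$$M(t)=\sum_n\frac{2e^{-\lambda_nt}}{\lambda_n+k^2+k}.$$

Then $M(0)=E(w_1)=w_1(1)=1/(1+k)$. Since $u[t]=(I-e^{-tA})w_1$, we have

$$E(u[t])=M(0)-2M(t)+M(2t),\qquad u(t,1)=M(0)-M(t).$$

Using $\|v'\|^2=E(v)-kv(1)^2$, we obtain

$$\|u'[1]\|^2-\|w_1'\|^2=M(2)-\frac{2M(1)}{1+k}-kM(1)^2.$$

There are absolute constants $C_1,C_2>0$ with $M(1)\le C_1k^{-2}$ and $M(2)\ge C_2k^{-2}$. The right-hand side is therefore positive for large $k$. ◁

**Proof of Theorem 2.7:** Sufficiency in (a) is Theorem 2.3 with $\theta=1$, because $w_{i,0}\in V$ when $i$ is a Robin end. The solution $e^{-\lambda_1t}\phi_1$ shows that $\lambda_1>0$ is necessary.

Now let $\lambda_1>0$, $u_0=0$, and let only $d_i$ be nonzero. For $j\ge2$ choose $d_i=d^j\in C^\infty$ with $0\le d^j\le1$, $d^j(1)=1$ and $d^j=0$ on $[0,1-1/j]$. By (4.1), (4.2) and integration by parts, the corresponding solution satisfies

$$\hat u^j_n(1)=\langle w_{i,0},\phi_n\rangle\,\lambda_n\int_0^1e^{-\lambda_ns}d^j(1-s)\,ds=\langle w_{i,0},\phi_n\rangle\Big(1-\int_0^1e^{-\lambda_ns}\dot d^j(1-s)\,ds\Big).$$

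The last expression shows that $u^j[1]-w_{i,0}\in D(A)$, so $T_iu^j[1]=1$. The middle one gives $|\hat u^j_n(1)|\le|\langle w_{i,0},\phi_n\rangle|(1-e^{-\lambda_n/j})$, so $u^j[1]\to0$ in $L^2_r(0,1)$.

If $u^j[1]$ were bounded in $H^1$, it would tend to $0$ in $C^0([0,1])$ by compact embedding. At a Dirichlet end this contradicts $T_iu^j[1]=1$, which completes (a). If it were bounded in $H^2$, it would tend to $0$ in $C^1([0,1])$. For $p\in C^1$, this is a contradiction at either type of end.

It remains to treat $f$ in (b). Choose indices $n_1,\dots,n_N$ with $\lambda_{n_1}>2$ and $\lambda_{n_{j+1}}>2\lambda_{n_j}$. Choose a nonzero $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$, and set $f[1-s]=\sum_{j=1}^N\chi(\lambda_{n_j}s)\phi_{n_j}$. The terms have disjoint supports in $s$, so $\|f[s]\|_r\le1$. By (4.2),

$$\|Au[1]\|_r=\sqrt N\int_1^2e^{-s}\chi(s)\,ds.$$

Since $\|Av\|_r\le C\|v\|_{H^2}$ and $N$ is arbitrary, (b) follows. ◁

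**Proof of Theorem 2.8:** Here $\lambda_n=p\xi_n+q$ and $\|v'\|^2=\sum_n\xi_n\hat v_n^2$. This accounts for the first term in (2.16). Put $\kappa=(q-\sigma)/p$. We use (4.6) and (4.8) with $\xi_n$ in place of $\lambda_n^\theta$, set $\mu_n=\hat g_n^2$, and rescale time by $p$. This shows that the best coefficient of $|f|_{\sigma,t}$ is $p^{-1}\sup_\mu I(\mu)$, where

$$I(\mu)=\int_0^\infty e^{-\kappa s}h_\mu(s)\,ds,\qquad h_\mu(s)^2=\sum_n\mu_n\xi_ne^{-2\xi_ns},$$

and $\mu$ ranges over the finitely supported probability vectors. Since $\int_0^\infty h_\mu^2ds=1/2$, the Cauchy–Schwarz inequality gives $I(\mu)\le1/(2\sqrt\kappa)$ for $\kappa>0$.

For a given $\bar\mu$ put

$$\eta(s)=\frac{e^{-\kappa s}}{h_{\bar\mu}(s)},\qquad P_n=\xi_n\int_0^\infty e^{-2\xi_ns}\eta(s)\,ds.$$

As in (4.7), $2I(\mu)\le I(\bar\mu)+\sum_n\mu_nP_n$. Thus $\bar\mu$ is a maximizer if $P_n\le I(\bar\mu)$ for all $n$. By concavity and monotone convergence, the one-sided derivative of $I$ at $\bar\mu$ towards the $n$-th unit vector $e_n$ is $(P_n-I(\bar\mu))/2$.

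1) *One mode.* For $\bar\mu=e_m$ we have

$$I(\bar\mu)=\frac{\sqrt{\xi_m}}{\xi_m+\kappa},\qquad P_n=\frac{\xi_n}{\sqrt{\xi_m}\,(2\xi_n-\xi_m+\kappa)},$$

with $P_n=+\infty$ if the denominator is not positive. Hence $P_n\le I(\bar\mu)$ if and only if $(\xi_n-\xi_m)(\kappa-\xi_m)\le0$. It follows that $e_1$ is a maximizer when $\kappa\le\xi_1$. Likewise $e_m$ is a maximizer when $\kappa=\xi_m$, with value $1/(2\sqrt\kappa)$.

2) *Two modes.* Let $\xi_N<\kappa<\xi_{N+1}$, and let $\bar\mu$ maximize $I$ on the segment from $e_N$ to $e_{N+1}$. By Step 1, the inward derivative is positive at both endpoints, so $\bar\mu$ is an interior point. Write $\bar I=I(\bar\mu)$. Maximality gives $P_N,P_{N+1}\le\bar I$. Since $\sum_n\bar\mu_nP_n=\bar I$, both are equalities. Note that

$$P_n-\bar I=\xi_n\int_0^\infty e^{-2\xi_ns}\big(\eta(s)-2\bar I\big)ds.\tag{4.11}$$

The function

$$\eta(s)^{-2}=\bar\mu_N\xi_Ne^{2(\kappa-\xi_N)s}+\bar\mu_{N+1}\xi_{N+1}e^{-2(\xi_{N+1}-\kappa)s}$$

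is strictly convex and tends to $+\infty$. Hence $\{s>0:\eta(s)>2\bar I\}$ is a bounded interval $(s_1,s_2)$ with $s_1\ge0$. It is nonempty, because (4.11) vanishes for $n=N$.

Let $n\ne N,N+1$, and choose $a,b$ so that

$$\varphi(s)=e^{-2\xi_ns}-ae^{-2\xi_Ns}-be^{-2\xi_{N+1}s}$$

vanishes at $s_1$ and $s_2$. With $Z=e^{-2(\xi_{N+1}-\xi_N)s}$ we have $\varphi=e^{-2\xi_Ns}(Z^\beta-a-bZ)$, where $\beta=(\xi_n-\xi_N)/(\xi_{N+1}-\xi_N)\notin[0,1]$. The function $Z^\beta$ is convex, so $\varphi\le0$ on $(s_1,s_2)$ and $\varphi\ge0$ elsewhere. Therefore $\int_0^\infty\varphi\,(\eta-2\bar I)\,ds\le0$.

Since (4.11) vanishes for $N$ and $N+1$, this inequality says that $P_n\le\bar I$. Hence $\bar\mu$ is a global maximizer, and $\sup_\mu I(\mu)=\Lambda(\kappa)$. ◁

## 5. Conclusions

We have determined the optimal fading memory gain function for 1-D parabolic PDEs with boundary and distributed disturbances, in every norm from $L^2$ to the $H^1$ energy norm. The only spectral hypothesis is $\lambda_1>0$, which is necessary. The questions raised in [12] about ISS in $H^1$ and in $H^2$ are answered.

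Three quantities are not determined here: the best constant for $\|u'\|$ alone in the presence of a Robin disturbance, the joint gain for $\theta>1$, and the exact worst case at a fixed finite time for $\theta>0$. Proposition 2.6 shows that the first two are not given by the steady-state formula. Since Theorem 2.9 does not depend on the dimension, boundary disturbances in several space variables are a natural next step.
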